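\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[superscript]{cite}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\refname}{BIBLIOGRAPHY}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{NEGATIVE VISCOSITY IN FERROFLUIDS WITHOUT VORTICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a dilute ferrofluid can have a negative viscosity in an elongational flow, working with the full rotational diffusion equation. For rods, and for all other bodies of revolution, the time-averaged particle viscosity is positive in any magnetic field. Triaxial particles behave differently. For a generic ellipsoid magnetized along a principal axis we find the exact range of viscosities that periodic fields can produce. It includes negative values precisely below a critical elongation rate, which is proportional to the temperature. If the moment is oblique to the axes there is no restriction at all: at any temperature, a uniform periodic field can give the suspension any prescribed stress at rest and any prescribed linear viscosity tensor. In particular, the suspension can be made free of stress at rest, with an isotropic viscosity as negative as desired. The same holds for particles with generic resistance tensors.
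\end{abstract}

\section{Introduction}

A rapidly alternating magnetic field can make a ferrofluid flow more easily than it does with no field. Shliomis and Morozov\cite{sm} predicted this `negative viscosity' effect, and Bacri {\it et al.}\cite{bacri} observed it. The field spins the particles faster than the liquid around them, so the effect is tied to the vorticity. The same is true of the inertialess part of the tunable odd viscosity recently found by Wang {\it et al.}\cite{wang} for magnetic spheres. Alarc\'on, P\'erez-Madrid and Rub\'{\i}\cite{apr} proposed that a negative viscosity also arises in an elongational flow, which has no vorticity, through thermal jumps of magnetic rods in a constant field. Other studies of nonspherical dipoles treat rods and spheroids in constant fields,\cite{rv,ik} or simulate triaxial ellipsoids in a constant field and simple shear.\cite{sr} Negative elongational viscosities are predicted for swimming microorganisms, which carry their own force dipoles.\cite{hat,sain} To our knowledge, none has been established for passive rigid particles.

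Here we ask which viscosities a uniform field, with arbitrary periodic time dependence, can produce in a steady irrotational flow. We find three kinds of behavior.

\begin{itemize}
\item[(A)] For bodies of revolution the particle viscosity is always positive, and obeys the sharp bounds (\ref{boundsA}). The negative values reported for rods\cite{apr} are therefore not a property of that model.

\item[(B)] For a triaxial ellipsoid magnetized along a principal axis, with unequal friction about the other two axes, the exact range of the viscosity is given by eq.~(\ref{range}). Negative values occur if and only if the elongation rate is below the threshold (\ref{betac}).

\item[(C)] For a triaxial ellipsoid with three distinct friction coefficients and a moment that is not along a principal axis, every stress at rest and every linear viscosity tensor is produced exactly by some periodic field, eq.~(\ref{main}). This holds for any shape that satisfies three explicit generic conditions.
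\end{itemize}

These results come from the observation that the stress impulse of a rotating particle is a line integral over its path in orientation space, like the displacement of a swimmer at low Reynolds number.\cite{purcell,sw} For a body of revolution this integral vanishes on every closed path. For a triaxial ellipsoid it does not, and the field can then turn a passive particle into a force dipole. We borrow two further ideas. Moths and Witten\cite{mw} showed that switching a force between two directions aligns asymmetric colloids completely. Foote\cite{foote} showed that a rod dragged around a loop undergoes a M\"obius transformation, and we shall meet the same structure. Since only the torque on a permanent dipole enters, the results also apply to electric dipoles.

Section II sets up the model, and section III deals with bodies of revolution. Section IV gives the properties of ellipsoids that we need, and section V describes the action of strong field pulses. Results (B) and (C) are derived in sections VI and VII, and section VIII contains the conclusions. The limits and error estimates are justified in the appendices.

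\section{The Magnetic Particle}

We consider $n$ identical rigid particles per unit volume in a Newtonian solvent at temperature $T>0$. Each carries a moment $m=m_s\hat m$ fixed in the body. Inertia and interactions between particles are neglected. The imposed velocity is $E\cdot r$, where $E$ is constant and belongs to the five-dimensional space $\Sym$ of symmetric traceless tensors. Uniaxial elongation corresponds to
\begin{equation}\label{uni}
E=\beta\,(3\hat z\hat z-1),\qquad \beta>0 .
\end{equation}
The field $H(t)$ is uniform, bounded, piecewise continuous and periodic. Constant fields are included.

An orientation is a rotation $g$ from body to laboratory axes. We write $\tE=g^TEg$ and $\tilde H=g^TH$, and we denote by $\omega^\times$ the matrix of the cross product with $\omega$. A particle with body angular velocity $\omega$ obeys $\dot g=g\omega^\times$, and the rotational operator $\Rot$ is defined by $\dot F(g)=\omega\cdot\Rot F$.

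The hydrodynamic torque and the stresslet of a force-free particle are, in body axes,\cite{hinch,kk}
\begin{equation}\label{res}
T^h=-\xi\omega+C\tE,\qquad S=K\tE-C^\dagger\omega .
\end{equation}
Here $\xi$ is the friction tensor, $C$ maps $\Sym$ to vectors, $K$ is a symmetric map on $\Sym$, and $(C^\dagger\omega):\tE=\omega\cdot C\tE$. The restrictions that symmetry places on these tensors have been classified by Moreau.\cite{moreau} Because viscous dissipation is positive, $\xi$ and
\begin{equation}
K_0=K-C^\dagger\xi^{-1}C
\end{equation}
are positive definite. We call $k_0$ the smallest eigenvalue of $K_0$.

The distribution $\rho(g,t)$, taken relative to the normalized invariant measure $dg$, satisfies
\begin{equation}\label{smol}
\frac{\partial\rho}{\partial t}=-\Rot\cdot(\rho\,\omega),\qquad
\xi\omega=C\tE+m\times\tilde H-k_BT\,\Rot\ln\rho .
\end{equation}
The symmetric deviatoric stress due to the particles, including its Brownian part, is\cite{rallison}
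\begin{equation}\label{stress}
\sigma=n\av{g\,(K\tE-C^\dagger\omega)\,g^T},
\end{equation}
where brackets denote the average with $\rho$. Only this part of the stress does work in an irrotational flow.

The propagator of eq.~(\ref{smol}) over one period has a strictly positive kernel, so $\rho$ tends to a unique periodic solution. A bar will denote the time average in this state. The particle viscosity is defined by the power that the flow must supply,
\begin{equation}\label{eta}
2\eta_p\,E:E=\bar\sigma:E=n\,\overline{\av{\tE:K\tE-\omega\cdot C\tE}} .
\end{equation}

A constant field cannot make $\eta_p$ negative, whatever the shape. In that case $m\times\tilde H-k_BT\Rot\ln\rho$ is a gradient and $\rho\omega$ has no divergence, so that $\av{\omega\cdot C\tE}=\av{\omega\cdot\xi\omega}$. Therefore
\begin{equation}
\bar\sigma:E=n\av{\tE:K\tE-2\omega\cdot C\tE+\omega\cdot\xi\omega}\ge nk_0\,E:E .
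\end{equation}
This is the second law of thermodynamics. Any negative viscosity must draw its power from a field that varies in time.

\section{Bodies of Revolution}

The property of the shape that governs our problem is the cubic form
\begin{equation}\label{q}
q(u)=u\cdot(C^\dagger u)\cdot u .
\end{equation}
For a unit vector $u$, it is the torque about $u$ on a particle held fixed in the flow $\tE=uu-1/3$.

The form $q$ vanishes identically if and only if
\begin{equation}\label{exact}
C^\dagger\omega=\omega^\times Q-Q\,\omega^\times
\end{equation}
for some $Q\in\Sym$. Indeed, the tensors (\ref{exact}) have $q=0$ and form a five-dimensional space. On the other hand, $C\mapsto q$ maps a space of dimension 15 onto the ten-dimensional space of cubic forms. The harmonic cubics come from fully symmetric traceless $C$, and the remaining ones from $C^\dagger\omega=a\omega+\omega a-\frac23(a\cdot\omega)1$. The kernel thus has dimension five, which proves the statement.

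When eq.~(\ref{exact}) holds, eq.~(\ref{smol}) gives $\av{g(C^\dagger\omega)g^T}=d\av{gQg^T}/dt$, whose time average is zero. Consequently
\begin{equation}\label{frozen}
\bar\sigma=n\,\overline{\av{g(K\tE)g^T}} ,
\end{equation}
as if the particles did not rotate at all. For thin rods this is the time average of the Giesekus form of the stress.\cite{bird}

For a body of revolution every vector $u$ lies in a mirror plane of the body. Reflection in that plane preserves the flow $uu-1/3$ and reverses the torque about $u$, so $q=0$. Hence, for every field and every direction of the moment,
\begin{equation}\label{boundsA}
0<n\min_g\tE:K\tE\ \le\ 2\eta_p\,E:E\ \le\ n\max_g\tE:K\tE .
\end{equation}
Both bounds are sharp when $m$ lies along the axis. To see this, let $\theta$ be the angle between the moment and a constant field. The stationarity of $\av{\cos\theta}$ gives $\av{\sin^2\theta}=O(1/H)$. Moreover, $\tE:K\tE$ depends only on the line of the axis, because a fourth-rank tensor is invariant under inversion. A strong constant field in the appropriate direction therefore approaches either bound. This is result (A).

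Let us apply the same argument to the quantity computed by Alarc\'on {\it et al.}\cite{apr} They use the flow (\ref{uni}), a field along $\hat z$, and the Doi--Edwards stress for a rod with friction coefficients $\xi_0$ and $\xi_1$. With $x=\cos\theta$, that stress gives
\begin{equation}
\sigma_{\parallel\parallel}=n\av{k_BT(3x^2-1)-m_sH\,x(1-x^2)+\xi_1\beta\,x^2(3x^2-1)} .
\end{equation}
Their diffusion equation implies
\begin{equation}
\frac{\xi_0}{2}\frac{d\av{x^2}}{dt}=\av{3\xi_0\beta\,x^2(1-x^2)+m_sH\,x(1-x^2)-k_BT(3x^2-1)} .
\end{equation}
Combining the two, we find
\begin{equation}\label{rod}
\eta_{\parallel\parallel}=\frac{\bar\sigma_{\parallel\parallel}}{\beta}
=n\,\overline{\av{x^2\,[(3\xi_0-\xi_1)(1-x^2)+2\xi_1x^2]}} .
\end{equation}
This is positive for $0<\xi_1<3\xi_0$, which includes their value $\xi_1\simeq0.54\,\xi_0$. Their negative values were obtained with a Gaussian approximation for the moments of $x$, and with the opposite sign for the factor $3x^2-1$ in the viscous term.

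\section{The Triaxial Ellipsoid}

Consider an ellipsoid with principal axes $e_i$ and squared semiaxes $x_i$, in a solvent of viscosity $\eta_0$. In Jeffery's solution\cite{jeffery} $\xi$ is diagonal and
\begin{equation}
C\tE=(h_1\tE_{23},\,h_2\tE_{31},\,h_3\tE_{12}),
\end{equation}
\begin{equation}\label{jef}
\xi_1=\frac{16\pi\eta_0}{3}\,\frac{x_2+x_3}{x_2\alpha_2+x_3\alpha_3},\qquad
h_1=\frac{16\pi\eta_0}{3}\,\frac{x_2-x_3}{x_2\alpha_2+x_3\alpha_3},
\end{equation}
with cyclic permutations. Here $\alpha_i=\int_0^\infty dv/[(x_i+v)\Delta]$ and $\Delta^2=\prod_i(x_i+v)$. We set $D_i=k_BT/\xi_i$. The cubic form is
\begin{equation}\label{c}
q(u)=c\,u_1u_2u_3,\qquad c=h_1+h_2+h_3 .
\end{equation}

We now show that $c$ never vanishes when the semiaxes are distinct. An integration by parts gives $\sum_ix_i\alpha_i=\int_0^\infty dv/\Delta$. The denominator in eq.~(\ref{jef}) is therefore $G(x_1)$, where, with $\Delta$ held fixed,
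\begin{equation}
G(x)=\int_0^\infty\frac{v\,dv}{(x+v)\,\Delta(v)} .
\end{equation}
The Cauchy--Schwarz inequality gives $2G'^2<GG''$, so $1/G$ is strictly concave. Its second divided difference $(1/G)[x_1,x_2,x_3]$ is thus negative, and
\begin{equation}
c=\frac{16\pi\eta_0}{3}\,(x_1-x_2)(x_1-x_3)(x_2-x_3)\;(1/G)[x_1,x_2,x_3]\ne0 .
\end{equation}

We shall also need the sign of $h_1+h_2$, which is that of $(x_2-x_3)G(x_2)-(x_1-x_3)G(x_1)$. The function $(x-x_3)G(x)$ is strictly increasing, because $(x-x_3)/(x+v)$ is. Since $h_3$ has the sign of $x_1-x_2$, we obtain
\begin{equation}\label{sign}
h_3(h_1+h_2)<0 .
\end{equation}

Finally, each difference $\xi_i-\xi_j$ is analytic in the semiaxes and is not identically zero, as a long spheroid shows. The three friction coefficients are therefore distinct for all ellipsoids outside a set of measure zero.

\section{Rotation in a Strong Pulse}

By a pulse we mean a field $H(t)=\epsilon^{-1}h(t/\epsilon)$, with a fixed profile $h(s)$ of finite duration. As $\epsilon\to0$, the flow and the thermal motion have no time to act, and a particle of any shape obeys $\xi\omega=m\times\tilde h$ in the time $s$. In particular
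\begin{equation}\label{constraint}
\nu\cdot\omega=0,\qquad \nu\equiv\frac{\xi\hat m}{\hat m\cdot\xi\hat m} .
\end{equation}
The particle contributes $-W$ to the time integral of its stresslet, where
\begin{equation}\label{W}
W=\int g\,(C^\dagger\omega)\,g^T\,ds\ \in\Sym .
\end{equation}
This impulse depends only on the path followed by $g$, and changes sign when the path is reversed.

We choose a right-handed orthonormal body basis $f_1,f_2,f_3$ with $f_3=\hat m$ and $\nu=f_3+\lambda f_1$. Thus $\lambda=0$ exactly when $m$ is an eigenvector of $\xi$. Let $Z(\psi)$ be the rotation by $\psi$ about $f_3$. For any rotation $R$, the orientations $RZ(\psi)$ form the circle $\Ci_R$ on which the moment points along $Rf_3$. We call $\psi$ the phase. We shall use two operations, both of which are limits of pulses (appendix A).

{\it Capture.} A constant $h$ along $Rf_3$ is applied for a long time. Every orientation, except those with the moment antiparallel to the field, tends to a point $RZ(\chi(g))$ of $\Ci_R$. The function $\chi$ is smooth near the circle, and on the circle
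\begin{equation}\label{dchi}
\Rot\chi=\nu .
\end{equation}
By axial symmetry, a uniform distribution of orientations gives a uniform distribution of phases.

{\it Steering.} The frame moves according to $\dot R=Rw^\times$, with $w(s)$ piecewise constant, and a very strong $h$ is kept along $R(s)f_3$. A captured particle then follows $g=R(s)Z(\psi(s))$, so that $\omega=Z(\psi)^{-1}w+\dot\psi f_3$. The constraint (\ref{constraint}) yields
\begin{equation}\label{phase}
\dot\psi=-w\cdot Z(\psi)\nu=-w_3-\lambda\,(w_1\cos\psi+w_2\sin\psi).
\end{equation}

The vector fields $\partial_\psi$, $\cos\psi\,\partial_\psi$ and $\sin\psi\,\partial_\psi$ generate the group $PSL(2,\mathbb R)$ of M\"obius maps of the circle. This group contains the rotations, and also maps that carry the complement of any small arc into any other small arc. A steering path thus has an end point $(R,\varphi)$, made up of the net rotation of the frame and a M\"obius map of the phase.

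If $\lambda\ne0$, every end point can be reached. In fact, the Lie algebra generated by the motions $w$ projects onto both $so(3)$ and $sl(2,\mathbb R)$. These algebras are simple and not isomorphic, so it is their whole direct sum. The statement then follows from Chow's theorem, according to which a connected Lie group is generated by the one-parameter subgroups of any set of generators of its algebra.\cite{jur}

\section{Moment Along a Principal Axis}

We take a triaxial ellipsoid with $\hat m=e_3$ and $\xi_1\ne\xi_2$. Replacing $h_3$ by $h_3-c$ gives a tensor with $q=0$, which does not contribute to the time average. Only the term $c\,\omega_3\tE_{12}$ of $\omega\cdot C\tE$ is left in eq.~(\ref{eta}). The field exerts no torque about $e_3$, so
\begin{equation}
\omega_3=\frac{h_3}{\xi_3}\tE_{12}-D_3\Rot_3\ln\rho .
\end{equation}
Integrating by parts and using $\Rot_3\tE_{12}=\tE_{22}-\tE_{11}$, we obtain for every field
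\begin{equation}\label{Psi}
\bar\sigma:E=n\,\overline{\av{\Psi}},\qquad
\Psi(g)=\Psi_2(g,E)+cD_3(\tE_{11}-\tE_{22}),
\end{equation}
where
\begin{equation}
\Psi_2=\tE:K_0\tE+\frac{h_1^2}{\xi_1}\tE_{23}^2+\frac{h_2^2}{\xi_2}\tE_{31}^2-\frac{h_3(h_1+h_2)}{\xi_3}\tE_{12}^2 .
\end{equation}
In view of eq.~(\ref{sign}), $\Psi_2\ge k_0\,E:E$. The only term that can be negative is the thermal one.

We next show that a single uniform field can hold all the particles near any chosen orientation $g_0$, up to the half turn $Z(\pi)$, which leaves $\Psi$ unchanged. Following the idea of Moths and Witten,\cite{mw} we switch the field between two directions.

Near $\Ci_1$ write $g=Z(\psi)\exp\delta^\times$, with $\delta=(\delta_1,\delta_2,0)$. During a capture, $\dot\delta_i=-(m_s|h|/\xi_i)\delta_i+O(\delta^2)$. The condition $\omega_3=0$ gives $\dot\psi=\frac12(\delta_1\dot\delta_2-\delta_2\dot\delta_1)+O(\delta^3)$. After integration,
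\begin{equation}
\chi(g)=\psi+\frac b2\,\delta_1\delta_2+O(\delta^3),\qquad b=\frac{\xi_2-\xi_1}{\xi_1+\xi_2}\ne0 .
\end{equation}
A sudden turn of the field by a small angle $\vartheta$ about the first axis of the frame leaves a captured particle with $\delta=\pm\vartheta(\cos\psi,-\sin\psi,0)$. Turning the field, capturing, turning it back and capturing again therefore gives the map
\begin{equation}
\psi\mapsto\psi-\frac b2\,\vartheta^2\sin2\psi+O(\vartheta^3).
\end{equation}
This map is smooth in $(\psi,\vartheta)$, and by the symmetry of the particle it commutes with $\psi\mapsto\psi+\pi$. For small $\vartheta$ it has exactly four fixed points. Two of them, a distance $\pi$ apart, attract all phases except the other two. By iterating it, and rotating the whole sequence in the laboratory, we bring almost every orientation as close as we wish to the pair $g_0,\ g_0Z(\pi)$.

Let such a pulse be repeated, with the field off for a time $\tau$ between pulses. Diffusion bounds $\rho$ before each pulse by a constant independent of the pulse. The set of orientations on which the pulse fails can therefore be given an arbitrarily small probability. Taking $\tau$ small, we find that $\overline{\av\Psi}$ is arbitrarily close to $\Psi(g_0)$. Together with eq.~(\ref{Psi}), this gives the exact range
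\begin{equation}\label{range}
\inf_{H}\eta_p=\frac{n\min_g\Psi}{2\,E:E},\qquad
\sup_{H}\eta_p=\frac{n\max_g\Psi}{2\,E:E}.
\end{equation}
For $E=\beta E^0$, with $\beta>0$ and any $E^0\neq0$, a negative viscosity is thus possible if and only if $\beta<\beta_c$, where
\begin{equation}\label{betac}
\beta_c=\frac{k_BT}{\xi_3}\,\max_g\frac{c\,(\tE^0_{22}-\tE^0_{11})}{\Psi_2(g,E^0)} .
\end{equation}
This threshold is finite and strictly positive, and it is proportional to the temperature. This is result (B).

A much simpler field already shows the effect. Take $E=0$, and apply a capture along $\hat z$ at intervals $\tau$. The quantities $P_i=\av{(\hat z\cdot ge_i)^2}$ restart from $(0,0,1)$ after each capture. Between captures they obey
\begin{equation}
\dot P_1=2D_3(P_2-P_1)+2D_2(P_3-P_1)
\end{equation}
and its cyclic permutations. The two relaxation rates are
\begin{equation}
\Lambda_\pm=2\sum_iD_i\pm2\Big(\sum_iD_i^2-\sum_{i<j}D_iD_j\Big)^{1/2}.
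\end{equation}
By axial symmetry $\bar\sigma=\sigma_*(\hat z\hat z-1/3)$. The integration by parts that led to eq.~(\ref{Psi}) gives $\sigma_*=\frac32ncD_3\,\overline{(P_1-P_2)}$, that is,
\begin{equation}\label{sstar}
\sigma_*=\frac{3ncD_3(D_2-D_1)}{\tau}\int_0^\tau\frac{e^{-\Lambda_-t}-e^{-\Lambda_+t}}{\Lambda_+-\Lambda_-}\,dt\ \ne0 .
\end{equation}
For long intervals, $\sigma_*\simeq nc(\xi_1-\xi_2)/(4\tau\,{\rm tr}\,\xi)$.

Sufficiently strong and short pulses give a value of $\sigma_*$ arbitrarily close to (\ref{sstar}). In the flow (\ref{uni}) they yield, as $\beta\to0$,
\begin{equation}
\eta_p=\frac{\sigma_*}{6\beta}+O(1)\quad\hbox{or}\quad\eta_p=-\frac{\sigma_*}{12\beta}+O(1),
\end{equation}
according to whether the field is parallel or perpendicular to the flow axis. One of these is negative.

\section{The Viscosity Tensor}

The negative values just found come from a stress that is already present at rest, as in an aligned suspension of swimmers. We now show that an oblique moment gives full control of the linear response itself. The particle may have any shape, provided that:
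\begin{itemize}
\item[(i)] $\lambda\ne0$;
\item[(ii)] $q(u)\ne q(u^*)$ for some unit vector $u$ normal to $\nu$, where $u^*$ is the mirror image of $u$ in the plane of $m$ and $\xi m$;
\item[(iii)] $m\cdot C\tE\ne0$ for some $\tE\in\Sym$.
\end{itemize}
These conditions fail only on a proper algebraic subset of the data $(\xi,C,m)$.

They hold for a triaxial ellipsoid with distinct $\xi_i$ whenever $m$ is not along a principal axis. Condition (i) is then clear, and (iii) follows because no $h_i$ vanishes. As for (ii), if no principal component of $m$ vanishes, take $u$ along $m\times\xi m$. None of its components vanishes, and $u^*=-u$. If instead $m_3=0$ and $m_1m_2\ne0$, take $u$ along $(\xi_2m_2,-\xi_1m_1,1)$, so that the reflection reverses the third component. In both cases eq.~(\ref{c}) gives $q(u^*)=-q(u)\ne0$.

The construction uses a closed loop of the field whose impulse depends on the phase, together with a distribution of phases that depends on the flow. Repeating the loop amplifies the response without limit. We write $R\star A=RAR^T$ for $A\in\Sym$.

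\subsection*{A. A loop that reads the phase}

Let $\gamma$ be the steering path with $w=2\pi u$ for unit time, starting from $R=1$, with $u$ as in (ii). The field goes once around a cone, and the frame returns to its initial position.

By eq.~(\ref{phase}) the phase $\psi=0$ stays fixed, and that particle rotates about its body axis $u$. The vector $u^*$ is also normal to $\nu$, and $u^*=Z(\psi^*)^{-1}u$ for some $\psi^*$. The phase $\psi^*$ therefore stays fixed as well, and that particle rotates about its body axis $u^*$. Both particles turn once about the same laboratory axis $u$.

The average of $A\in\Sym$ over rotations about $u$ is $\frac32(u\cdot A\cdot u)(uu-1/3)$. Equation~(\ref{W}) then gives
\begin{equation}
W_\gamma(0)=3\pi q(u)\,(uu-1/3),\qquad W_\gamma(\psi^*)=3\pi q(u^*)\,(uu-1/3).
\end{equation}

Choose a rotation $R_0$ such that $u'=R_0u\ne\pm u$, and a path $\alpha$ with end point $(R_0,{\rm id})$. Let $\Gamma$ consist of $\gamma$, $\alpha$, the reverse of $\gamma$, and the reverse of $\alpha$, in that order. Each part is specified by its $w(s)$ and starts from the frame left by the preceding part. The loop $\Gamma$ restores the frame and {\it every} phase.

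Let $F(\psi)\in\Sym$ be the impulse of $\Gamma$, which is a smooth function of the initial phase. At the phases $0$ and $\psi^*$ the particle retraces its path along $\alpha$, so those two contributions cancel. Hence
\begin{equation}\label{nonconst}
F(0)-F(\psi^*)=3\pi\,[q(u)-q(u^*)]\,(uu-u'u')\ne0 .
\end{equation}
Thus $F$ is not constant. If we start from the frame $R$ and run $\Gamma$ a number $k$ of times, the impulse is $k\,R\star F(\psi)$. A negative $k$ means that the loop is run backwards.

\subsection*{B. Dependence of the phase on the flow}

We start from the steady state in zero field, $\rho=1+\rho_1^\infty[E]+O(E^2)$, where square brackets indicate linear dependence. By a {\it preparation} we mean a sequence of operations that ends with a capture on $\Ci_1$. It leaves a distribution of phases $p_0+p_1[E]+O(E^2)$. We need a preparation with $p_1\ne0$.

If a single capture achieves this, we use it. Otherwise we capture, steer to the end point $(1,\varphi_0)$, switch off the field for a short time $t_0$, and capture again. Just before the field is switched off, the phases then have the density $p^{\varphi_0}+O(E^2)$, where $p^{\varphi_0}$ is the image of the uniform density under $\varphi_0$. According to eq.~(\ref{dchi}), the flow displaces the phase at the rate
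\begin{equation}
V_E(\psi)=\frac{\hat m\cdot C\big(Z(\psi)^TEZ(\psi)\big)}{\hat m\cdot\xi\hat m}.
\end{equation}
For any smooth function $J$ on the circle we therefore have (appendix B)
\begin{equation}\label{bias}
\int J\,dp_1[E]=t_0\int J'(\psi)\,V_E(\psi)\,p^{\varphi_0}(\psi)\,d\psi+o(t_0).
\end{equation}
Suppose that the integral on the right vanished for all $J$ and $\varphi_0$. Then $V_E\,p^{\varphi_0}$ would be constant for both uniform and nonuniform $p^{\varphi_0}$, which forces $V_E=0$. By (iii), this cannot happen for all $E$. Hence $p_1\ne0$ for a suitable $\varphi_0$ and small $t_0$.

\subsection*{C. Response of a block}

A {\it block} consists of a preparation, a steering path with end point $(R,\varphi)$, and $k$ runs of $\Gamma$. The whole sequence may be rotated in the laboratory by $R_2$. Set $R_1=R_2R$. The mean impulse per loop at $E=0$ and its derivative with respect to $E$ form the pair
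\begin{equation}\label{y}
y=\big(R_1\star y_0,\ \ R_1\star y_1[R_2^{-1}\star E]\big),
\end{equation}
where
\begin{equation}
y_0=\int F\circ\varphi\;dp_0,\qquad y_1[E]=\int F\circ\varphi\;dp_1[E].
\end{equation}
The pair $y$ belongs to the 30-dimensional space $\Sym\oplus{\rm End}\,\Sym$. We show that the possible values of $y$ span this space.

First, $y_0\ne0$ for some block. It suffices to use a single capture, for which $p_0$ is uniform, and a map $\varphi$ that concentrates $p_0$ near a point where $F\ne0$.

Second, $y_1\ne0$ for some block. Take a preparation and a flow with $p_1[E]\ne0$. This is a real measure of zero total mass, so it has a nonzero Fourier coefficient of some order $l\ge1$. Suppose that $y_1[E]=0$ for all $\varphi$. Composing $\varphi$ with rotations of the circle shows that the $l$-th Fourier coefficient of $F\circ\varphi$ vanishes for all $\varphi$. Differentiating with respect to $\varphi$, we see that it vanishes on the whole space generated from $F$ by repeated application of the operators $e^{\pm i\psi}\partial_\psi$. Now the $l$-th coefficient of $e^{\pm i\psi}\partial_\psi J$ is $i(l\mp1)J_{l\mp1}$. By induction, all coefficients of positive order vanish on that space. Since $F$ is real it must be constant, which contradicts eq.~(\ref{nonconst}).

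Finally, $R_1$ and $R_2$ can be chosen independently. Averaging eq.~(\ref{y}) over $R_2$ removes the second component, so the span contains each component separately. The representation of the rotation group on $\Sym$ is absolutely irreducible. It follows that $\Sym$ is irreducible under $R_1$, and ${\rm End}\,\Sym$ under the pair $(R_1,R_2)$. The span therefore contains both spaces. We fix thirty blocks whose responses $y^{(1)},\dots,y^{(30)}$ are linearly independent.

\subsection*{D. The periodic field}

One period consists of these thirty blocks, each preceded by a time $\tau$ with the field off. Block $j$ contains $k_j$ loops, with $|k_j|\le L$ and $L$ an integer. We allow $k_j$ to be any real number by switching off the field partway through the last loop, while keeping the duration of the block fixed. Every ideal operation is replaced by a pulse of finite amplitude.

The mean stress is analytic in $E$ near zero, and we write
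\begin{equation}\label{main}
\bar\sigma(E)=\sigma_0+2\eta[E]+O(E^2).
\end{equation}
Let $t_p$ be the period. In appendix B we show that, for any $L$ and any large $\tau$, the pulses can be chosen so that
\begin{equation}\label{est}
\frac{t_p}{n}\,(\sigma_0,2\eta)=-\sum_jk_j\,y^{(j)}+r(k),\qquad |r(k)|\le c(\tau)+e(\tau)L .
\end{equation}
Here $r$ is continuous on the cube $|k_j|\le L$. The constants $c(\tau)$ and $e(\tau)$ do not depend on $L$, the period is bounded independently of $L$, and $e(\tau)\to0$ as $\tau\to\infty$.

Now prescribe any pair $z\in\Sym\oplus{\rm End}\,\Sym$, and let $\mathcal Y$ be the invertible linear map $k\mapsto\sum_jk_jy^{(j)}$. If we choose first $\tau$ and then $L$ large enough, the continuous map
\begin{equation}
k\mapsto\mathcal Y^{-1}\big(r(k)-t_pz/n\big)
\end{equation}
sends the cube into itself. By Brouwer's theorem it has a fixed point, and at that point $(\sigma_0,2\eta)=z$ exactly.

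We have thus proved result (C): {\it under conditions (i)--(iii), and at any temperature, for every $\sigma_0\in\Sym$ and every linear map $\eta$ of $\Sym$ there is a bounded, uniform, periodic field for which eq.~(\ref{main}) holds.} The choice $\sigma_0=0$, $\eta[E]=\eta_*E$ gives a suspension with no mean deviatoric stress at rest and the same linear viscosity $\eta_*$ in all irrotational flows. The number $\eta_*$ is arbitrary, and may be negative. An antisymmetric $\eta$ gives a purely odd particle viscosity.

There is no critical elongation rate in this case. Fix any $E\ne0$ and use one block with a single capture. Capturing the zero-field steady state gives a bounded density of phases, so $\varphi$ and $R$ can be chosen to make the mean of $(R\star F\circ\varphi):E$ nonzero. For large $\tau$ the same is true in the periodic state, uniformly in $k$, and $t_p\,\bar\sigma:E$ grows linearly with $k$. Since $k$ may have either sign, $\eta_p$ is unbounded both above and below.

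\section{Conclusions}

We have shown that a dilute ferrofluid can have a negative viscosity without vorticity, and we have identified what this requires. The field must vary in time, and the cubic form (\ref{q}) must not vanish. Rods and spheroids fail the second condition, whereas every triaxial ellipsoid meets it.

The direction of the moment then decides how large the effect can be. When it lies along a principal axis, the rotation that does work on the flow is the one about that axis, which the field cannot drive directly. Thermal motion is indispensable in this case. To that extent the suggestion of a thermally assisted negative viscosity\cite{apr} is borne out, although it needs a triaxial particle and a time-dependent field. When the moment is oblique, the field drives the relevant rotations directly, and the linear response can be prescribed at will.

These statements are exact for rigid dipoles at first order in the concentration, and refer to stresses averaged over a period of the field. Result (C) is an existence statement. Its pulses are strong compared with $k_BT/m_s$ and short compared with the Brownian time, and we have not estimated the amplitude needed or the range of $E$ over which the response is linear. In a real material, inertia, motion of the moment inside the particle and interactions will limit the attainable values. We have also left unclassified some of the exceptional triaxial ellipsoids for which two friction coefficients coincide.

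The simplest prediction to test is eq.~(\ref{sstar}): a field of fixed direction, merely switched on and off, produces a mean normal stress difference in a quiescent suspension of triaxial ellipsoids, and none in a suspension of spheroids.

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Limits of Pulses}

For a fixed profile $h$, eq.~(\ref{smol}) describes in the time $s$ a stochastic motion with flow terms of order $\epsilon$ and noise of order $\epsilon^{1/2}$. By Gronwall's inequality its paths converge in probability to those of $\xi\omega=m\times\tilde h$, uniformly in $s$ and in the initial orientation. We always take this limit first.

Let $\hat h$ be the direction of the field, $\theta$ its angle with the moment, and $a=m_s|h|/\xi_{\max}$. The deterministic motion satisfies
\begin{equation}\label{ineq}
\dot\theta\le-a\sin\theta+|d\hat h/ds|,\qquad |\omega|\le\frac{\xi_{\max}}{\xi_{\min}}\,a\sin\theta .
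\end{equation}
Since $0\le\theta\le\pi$, integration gives
\begin{equation}\label{length}
\int|\omega|\,ds\le\frac{\xi_{\max}}{\xi_{\min}}\,(\pi+\ell),
\end{equation}
where $\ell$ is the length of the path of $\hat h$. Hence $|W|\le{\rm const}\,(\pi+\ell)$ for all amplitudes and all initial orientations.

In a capture, eq.~(\ref{ineq}) shows that $\theta\to0$ unless $\theta=\pi$, and eq.~(\ref{length}) shows that $g$ has a limit. The linearization at a point of $\Ci_R$ has one zero eigenvalue, along the circle, and two negative ones. By eq.~(\ref{constraint}) its range is the plane normal to $\nu$. The stable manifold of the point is therefore a smooth surface tangent to that plane, and it is transverse to the circle because $\nu\cdot f_3=1$. Its rotations about the field axis fill a neighborhood of the circle and are the level surfaces of $\chi$. This proves that $\chi$ is smooth there, and gives eq.~(\ref{dchi}).

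In steering from a point of the circle, eq.~(\ref{ineq}) gives $\sin\theta\le\max|d\hat h/ds|/a$ for large $a$. Thus $\omega$ is bounded uniformly in $a$. As $a\to\infty$, along subsequences, $g$ converges uniformly and $\omega$ converges weakly. Every limit has its moment along $\hat h$ and satisfies eq.~(\ref{constraint}), so it is the unique solution of eq.~(\ref{phase}). The integral (\ref{W}) is linear in $\omega$, and therefore converges as well, uniformly in its upper limit.

For a fixed profile the motion depends continuously on the initial orientation. We may therefore compose finitely many operations by taking their limits in succession. The resulting convergence holds for almost every initial orientation, and the impulses remain bounded by eq.~(\ref{length}).

\section{Linear Response}

We measure time in units of a Brownian relaxation time, and take $t_0$ and $\epsilon$ small enough for each block to last less than unity. Norms of densities are $L^1$ norms, with a supremum over $|E|=1$ for terms linear in $E$. Integrating the Brownian term of eq.~(\ref{stress}) by parts, we can write
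\begin{equation}\label{split}
\sigma=n\av{\Sigma(g,E)}-n\av{g(C^\dagger\omega_H)g^T},\qquad \omega_H=\xi^{-1}(m\times\tilde H),
\end{equation}
where $\Sigma$ is smooth, affine in $E$, and independent of the field.

The flow adds the drift $\xi^{-1}C\tE$ to the stochastic motion. By Girsanov's theorem,\cite{ks} the mean of a bounded functional $Y$ of the path over a time $t$ is analytic in $E$. Its derivative at $E=0$ is the mean of $YB[E]$, where
\begin{equation}\label{gir}
B[E]=(2k_BT)^{-1/2}\int_0^t(\xi^{-1/2}C\tE)\cdot d\mathcal W,\qquad \av{B^2}\le c_1t\,|E|^2 .
\end{equation}
Here $\mathcal W$ is the Wiener process that drives the rotation, and $c_1$ does not depend on the field. In particular, the propagator $U_t$ of eq.~(\ref{smol}) is analytic in $E$ in operator norm, and its derivative obeys $\|U_t'\|\le(c_1t)^{1/2}$.

To justify eq.~(\ref{bias}), write $J\circ\chi$ as a smooth function plus a bounded remainder that vanishes near the circle. For the smooth part, Duhamel's formula gives the stated term with an error $O(t_0^2)$. The support of the remainder is reached within the time $t_0$ with a probability smaller than any power of $t_0$. By eq.~(\ref{gir}) and the Cauchy--Schwarz inequality, its contribution is $o(t_0)$.

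We now turn to eq.~(\ref{est}). With no field and no flow, $U_\tau$ contracts densities of zero mass by a factor $d(\tau)$ that decays exponentially, while no propagator increases their norm. The periodic state is thus the fixed point of a contraction, and it is analytic in $E$. It is continuous in $k$, together with its derivative in $E$, because the field depends continuously on $k$ in the mean square over time. This proves that $r(k)$ is continuous.

Let $\rho_0+\rho_1[E]$ be the periodic state at the start of a block, to first order in $E$. Let $\rho_0^-+\rho_1^-[E]$ be the state at the end of the preceding block. Then $\|\rho_0-1\|\le2d(\tau)$ and
\begin{equation}
\rho_1-\rho_1^\infty=U_\tau(\rho_1^--\rho_1^\infty)+U_\tau'(\rho_0^--1).
\end{equation}
We have $U'_\tau=U_{\tau/2}U'_{\tau/2}+U'_{\tau/2}U_{\tau/2}$, and $U'$ produces densities of zero mass. The largest value $X$ of $\|\rho_1-\rho_1^\infty\|$ over the thirty blocks therefore satisfies
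\begin{equation}
X\le d(\tau)\big(X+2\|\rho_1^\infty\|+c_1^{1/2}\big)+4\,d(\tau/2)\,(c_1\tau/2)^{1/2}.
\end{equation}
Hence $X\to0$ as $\tau\to\infty$, {\it uniformly in the pulses}. It also follows that $\|\rho_1(t)\|$ is bounded throughout the period by a constant that depends only on $\tau$. The first term of eq.~(\ref{split}) then contributes at most a constant, depending only on $\tau$, to $r(k)$.

For the second term, let $Y$ be the time integral of $g(C^\dagger\omega_H)g^T$ over one block. As $\epsilon\to0$ it converges in mean square to the sum of the impulses (\ref{W}) of the one or two pulses in the block. By eq.~(\ref{length}), for small $\epsilon$ its root mean square is at most ${\rm const}\,(L+1)$, for every initial orientation and every $k$. In view of eq.~(\ref{gir}), replacing $(\rho_0,\rho_1)$ by $(1,\rho_1^\infty)$ changes the mean of $Y$ and its derivative by at most ${\rm const}\,(d(\tau)+X)(L+1)$. This gives the term $e(\tau)L$ in eq.~(\ref{est}).

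It remains to evaluate the mean of $Y$ and its derivative for the initial state $(1,\rho_1^\infty)$. The preparation, the initial steering and the incomplete last loop contribute amounts bounded independently of $L$, by eqs.~(\ref{length}) and (\ref{gir}). The state at the start of the last pulse converges in $L^1$ to its ideal value, together with its derivative in $E$. This is trivial if there is one pulse. If there are two, it follows from dominated convergence and the continuity of the propagator over the time $t_0$ in its starting point. By appendix A, the impulse of the complete loops converges boundedly for almost every orientation, uniformly in $k$. The complete loops of block $j$ therefore contribute $k_jy^{(j)}$, up to an amount bounded independently of $L$. For given $\tau$ and $L$, we choose pulses of finite amplitude for which the remaining errors are less than unity. This completes the proof of eq.~(\ref{est}).

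\begin{thebibliography}{99}

\bibitem{sm} M. I. Shliomis and K. I. Morozov, Phys. Fluids {\bf 6}, 2855 (1994).

\bibitem{bacri} J.-C. Bacri, R. Perzynski, M. I. Shliomis and G. I. Burde, Phys. Rev. Lett. {\bf 75}, 2128 (1995).

\bibitem{wang} Z. Wang, X. de Wit, M. Fruchart, V. Vitelli and F. Toschi, ``Making Fluids Odd'', arXiv:2612.48146.

\bibitem{apr} T. Alarc\'on, A. P\'erez-Madrid and J. M. Rub\'{\i}, ``Low Temperature Viscosity in Elongated Ferrofluids'', arXiv:cond-mat/9709052.

\bibitem{rv} J. M. Rub\'{\i} and J. M. G. Vilar, ``The rheology of field-responsive suspensions'', arXiv:cond-mat/9909366.

\bibitem{ik} P. Ilg and M. Kr\"oger, Phys. Rev. E {\bf 66}, 021501 (2002).

\bibitem{sr} J. H. S\'anchez and C. Rinaldi, ``Rheology of Dilute Suspensions of Magnetic Ellipsoidal Particles by Brownian Dynamics Simulations'', AIChE Annual Meeting, paper 186b (2008).

\bibitem{hat} Y. Hatwalne, S. Ramaswamy, M. Rao and R. A. Simha, Phys. Rev. Lett. {\bf 92}, 118101 (2004).

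\bibitem{sain} D. Saintillan, Phys. Rev. E {\bf 81}, 056307 (2010).

\bibitem{purcell} E. M. Purcell, Am. J. Phys. {\bf 45}, 3 (1977).

\bibitem{sw} A. Shapere and F. Wilczek, J. Fluid Mech. {\bf 198}, 557 (1989).

\bibitem{mw} B. Moths and T. A. Witten, Phys. Rev. Lett. {\bf 110}, 028301 (2013); arXiv:1209.2444.

\bibitem{foote} R. L. Foote, Rep. Math. Phys. {\bf 42}, 249 (1998).

\bibitem{hinch} E. J. Hinch, J. Fluid Mech. {\bf 54}, 423 (1972).

\bibitem{kk} S. Kim and S. J. Karrila, ``Microhydrodynamics: Principles and Selected Applications'' (Butterworth-Heinemann, Boston, 1991).

\bibitem{moreau} C. Moreau, ``The Stokes resistance of an arbitrary particle: a classification of hydrodynamic symmetries'', arXiv:2608.23907.

\bibitem{rallison} J. M. Rallison, J. Fluid Mech. {\bf 84}, 237 (1978).

\bibitem{bird} R. B. Bird, C. F. Curtiss, R. C. Armstrong and O. Hassager, ``Dynamics of Polymeric Liquids'', Vol. 2, 2nd ed. (Wiley, New York, 1987).

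\bibitem{jeffery} G. B. Jeffery, Proc. R. Soc. London A {\bf 102}, 161 (1922).

\bibitem{jur} V. Jurdjevic, ``Geometric Control Theory'' (Cambridge Univ. Press, Cambridge, 1997).

\bibitem{ks} I. Karatzas and S. E. Shreve, ``Brownian Motion and Stochastic Calculus'', 2nd ed. (Springer, New York, 1991).

\end{thebibliography}

\end{document}
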